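# Closed-form traveling waves of Kawahara and related equations, and the algebraic independence of all the others

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all closed-form traveling waves of the Kawahara equation (KE), the transmission line (TL) equation, and their generalizations with an arbitrary polynomial flux. No ansatz is made, and the waves need not be meromorphic. Closed forms include all functions built from quadratures, Abelian functions, linear equations of any order, and algebraic differential equations of order at most two.

A wave has a closed form exactly when it satisfies an autonomous first order algebraic equation, and we list these equations explicitly. For KE the list reduces to the Weierstrass waves, and the $\mathrm{sech}^4$ pulse is the only solitary wave with a closed form.

Any finite set of the remaining waves, together with their first two derivatives, is algebraically independent over the closed-form functions, unless two of the waves differ by an affine change of variables. The waves may belong to different equations.

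## I. Introduction

Exact waves of the Kawahara equation [1] have been studied in two groups of papers. The first group prescribes the form of the solution. It includes the $\mathrm{cn}^4$ wave of Kano and Nakayama [2], the $\mathrm{sech}^4$ pulse of Yamamoto and Takizawa [3], and the elliptic waves of Kudryashov [4]. Mancas [5] recovered these from the single ansatz $u=Y^2$, with $Y'^2$ a cubic in $Y$, and Mancas and Hereman [6] extended that method to seventh order. An ansatz cannot show that nothing has been missed.

The second group asks for completeness. Eremenko [7] found all meromorphic waves of the Kuramoto–Sivashinsky equation. Demina and Kudryashov [8] did the same for KE and its cubic and quintic modifications; to our knowledge this is the strongest completeness result for KE. Gasull and Giacomini [9] and Demina [10] studied waves that satisfy first order equations, the latter by Puiseux series. These works assume meromorphy or a first order equation from the start.

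Removing both assumptions is an irreducibility problem like the one solved for Painlevé equations by Umemura [11] and by Umemura and Watanabe [12], whose passage to leading forms we borrow. Algebraic independence of solutions is known for Painlevé equations [13,14] and Lotka–Volterra systems [15]. Our independence statement is modeled on the Ax–Lindemann theorem of Casale, Freitag and Nagloo [16].

We consider
$$u_t+\Phi(u)_x+\alpha u_{xxx}-\beta u_{xxxxx}=0,\qquad \beta\neq0, \tag{1}$$
where $\Phi$ is any polynomial of degree $q\ge2$. KE is the case $\Phi=\kappa u^2/2$, and TL is KE with $\alpha=0$. With $\xi=x-ct$ and an integration constant $\mathcal A$, a traveling wave satisfies
$$u''''+pu''=f(u),\qquad p=-\frac{\alpha}{\beta},\qquad f=\frac{\Phi(u)-cu-\mathcal A}{\beta}. \tag{2}$$
A second integration gives
$$u'u'''-\tfrac12u''^2+\tfrac12pu'^2=G(u),\qquad G'=f, \tag{3}$$
where the constant term of $G$ is the conserved energy.

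A *wave* is a nonconstant holomorphic solution of (2) on a disc. This includes the real solutions, which are analytic. As in [9], a wave is *algebraic* if $u$ and $u'$ are algebraically dependent over $\mathbb C$. Throughout,
$$s=\frac{q+3}{2}\ge\frac52 .$$

A *closed-form field* is the last member of a finite tower $K_0\subset\dots\subset K_m$ of fields of meromorphic functions of $z$ on a disc, each closed under $d/dz$. Here $K_0$ is algebraic over $\mathbb C(z)$, and each step is of one of two kinds:

- **(a)** $K_j/K_{j-1}$ has transcendence degree at most two.
- **(b)** $K_j=K_{j-1}(\gamma)$, where $\gamma$ is a point of a complex algebraic group whose logarithmic derivative is defined over $K_{j-1}$.

Steps (a) adjoin algebraic functions, integrals, exponentials, elliptic functions and Painlevé transcendents. Steps (b) adjoin Abelian functions and solutions of linear equations of any order. All classical functions in Umemura's sense are therefore included. A wave *has a closed form* if $u(z)$ lies in such a field.

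Section II lists the algebraic waves. Section III proves that no other wave has a closed form, and finds all algebraic relations among the others. Section IV specializes to KE. Three lemmas are proved in the Appendix.

## II. Reduction to a first order equation

Regard $v=u'^2$ as a function of $u$, a standard device for (2) [17]. Then $u''=v_u/2$ and $u'u'''=vv_{uu}/2$, so (3) becomes
$$4vv_{uu}-v_u^2+4pv=8G(u). \tag{4}$$

**Theorem II.1.** *A wave is algebraic if and only if $u'^2=v(u)$, where $v$ satisfies (4) and has one of the following forms.*

**i)** *$q$ is odd and $v$ is a polynomial of degree $s$.*

**ii)** *$p=0$ and $v=\sqrt B$, where $B$ is a polynomial of degree $q+3$ with no simple root.*

**iii)** *$p\ne0$ and, with $\lambda=-p/(s^2-2s+2)$ and constants $r$, $b\ne0$, $e\neq0$, either*
$$v=\lambda(u-r)^2+b(u-r)^s, \tag{5}$$
*or*
$$u=r+e\cosh\theta,\qquad v=\lambda e^2\sinh^2\theta+b\left[\frac{\sinh s\theta}{s}-\frac{\sinh (s-2)\theta}{s-2}\right]. \tag{6}$$

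*Conversely, each such $v$ makes the left side of (4) a polynomial $8G$ of degree $q+1$, and the nonconstant solutions of $u'^2=v(u)$ are waves for $f=G'$.*

*Proof.* Let the wave be algebraic. Then $v$ is algebraic over $\mathbb C(u)$, and all its conjugates satisfy (4). Apply Lemma VI.1 to $w=\sqrt v$. It shows that (4) has at most two Puiseux solutions at $u=\infty$, and that their leading terms are opposite multiples of $u^s$. Thus $v$ has degree at most two over $\mathbb C(u)$.

No branch of $v$ has a finite pole. Indeed, a leading term $a(u-u_0)^m$ with $m<0$ would leave the uncanceled term $a^2m(3m-4)(u-u_0)^{2m-2}$ in (4). Hence $v$ is integral over $\mathbb C[u]$. If it is rational, we are in case i).

Otherwise $v=A+S$, where $A$ and $B=S^2$ are polynomials and $S\notin\mathbb C(u)$. The conjugates $A\pm S$ have opposite leading terms, so $\deg A<s$ and $\deg B=2s$. Equation (4) splits into
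$$4AA_{uu}-A_u^2+4pA+4SS_{uu}-S_u^2=8G, \tag{7}$$
$$2AS_{uu}-A_uS_u+2A_{uu}S+2pS=0. \tag{8}$$

If $A=0$, then (8) gives $p=0$, and (7) reads $8G=2B_{uu}-5B_u^2/(4B)$. This is a polynomial exactly when $B$ has no simple root, which is case ii).

Let $A\ne0$ have degree $d$. The first three terms of (8) have a sum of exact degree $s+d-2$, because
$$s(2s-2-d)+2d(d-1)>0 .$$
This sum must cancel $2pS$. Hence $p\neq0$, $d=2$, and the leading coefficient of $A$ is $\lambda$. Writing $A=\lambda[(u-r)^2-e^2]$ turns (8) into
$$[(u-r)^2-e^2]S_{uu}-(u-r)S_u-s(s-2)S=0. \tag{9}$$

For $e=0$, the only solutions of degree $s$ are $b(u-r)^s$, which gives (5). For $e\ne0$, put $u=r+e\cosh\theta$. Substitution shows that (9) has the basis $\Psi(\theta),\Psi(-\theta)$, where
$$\Psi(\theta)=\frac{\exp(s\theta)}{s}-\frac{\exp((s-2)\theta)}{s-2}.$$
Since $S^2$ is a polynomial in $\cosh\theta$, the function $S$ is even or odd in $\theta$. The odd solution gives (6). For integer $s$ the even solution is a polynomial in $u$, which was excluded. For half-integer $s$, the change $(\theta,e)\to(\theta+i\pi,-e)$ turns it into the odd solution.

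For the converse only (6) needs comment. There (8) holds and $S_u=(2b/e)\sinh(s-1)\theta$. Since $2s$ is an integer, $S^2$ and $S_u^2$ are polynomials in $\cosh\theta$. So is $SS_{uu}=\frac12(S^2)_{uu}-S_u^2$, and hence so is the left side of (7). In every case the degree is $2s-2=q+1$. Differentiating (3) gives (2). ∎

The list goes beyond elliptic functions. For $q=4$ and $T=\sinh(\theta/2)$, formula (6) gives
$$u=r+e+2eT^2,\qquad T'^2=\tfrac{\lambda}{4}(1+T^2)+\tilde b\,(35T+84T^3+48T^5),$$
where $\tilde b\ne0$ is a free constant. This curve has genus two for general $\tilde b$.

## III. Nonalgebraic waves

### A. Order over a differential field

Put
$$H=x_1x_3-\tfrac12x_2^2+\tfrac12px_1^2-G(x_0),$$
$$X=x_1\partial_0+x_2\partial_1+x_3\partial_2+(f(x_0)-px_2)\partial_3,$$
so that $XH=0$. Let $K\supset\mathbb C$ be a field with a derivation $\delta$ vanishing on $\mathbb C$, and let $0\ne g\in K$.

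A *solution over $K$* is a point $y=(y_0,\dots,y_3)$, with coordinates in a differential extension of $K$, such that $H(y)=0$ and $\delta y=gX(y)$. Its *order* is the transcendence degree of $K(y)/K$, which is at most three. If $u$ is a wave and $\varphi'=g$, the *jet* $(u,u',u'',u''')\circ\varphi$ is a solution.

Give $x_j$ the weight $\omega+j$, where $\omega=4/(q-1)$. Then $X$ raises weights by at most one. If $\Gamma$ is the leading coefficient of $G$, the leading parts of $H$ and $X$ are
$$H_*=x_1x_3-\tfrac12x_2^2-\Gamma x_0^{q+1},\qquad X_*=x_1\partial_0+x_2\partial_1+x_3\partial_2+(q+1)\Gamma x_0^q\,\partial_3 .$$

We use the standard fact that, in characteristic zero, the minimal primes over an ideal stable under a derivation are themselves stable [18].

**Proposition III.1.** *The order of a solution is never two. If it is one, then $y_0$ and $y_1$ are algebraically dependent over $\mathbb C$.*

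*Proof.* We may take $K$ algebraically closed.

**i) Order two.** The ideal $I\subset K[x_0,\dots,x_3]$ of $y$ is stable under $\delta+gX$, where $\delta$ acts on coefficients. The ideal $I_*$ generated by the leading forms of its elements also has dimension two, and it contains $H_*$. Since $\delta$ does not raise weights, $I_*$ is stable under $X_*$.

Choose a minimal prime $\mathfrak q$ of $I_*$ of dimension two. It is homogeneous and $X_*$-stable. If it contained $x_0$ or $x_1$, stability would force it to contain every $x_j$. So in the fraction field of $K[x]/\mathfrak q$ we may define
$$\eta=\frac{x_0x_2}{x_1^2},\qquad \rho=\frac{\Gamma x_0^{q+3}}{x_1^4}\ne0 .$$

Both have weight zero, and $x_0$ is transcendental over the field of elements of weight zero. Hence $\eta,\rho$ are algebraically dependent over $K$. They are not both in $K$, since otherwise $x_1,x_2,x_3$ would be algebraic over $K(x_0)$. Their relations are therefore generated by one irreducible polynomial $F(\eta,\rho)$, which is not divisible by $\rho$.

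Using $H_*=0$, the derivation $\mathcal D=(x_0/x_1)X_*$ satisfies
$$\mathcal D\eta=\eta-\tfrac32\eta^2+\rho,\qquad \mathcal D\rho=\rho\,(2s-4\eta). \tag{10}$$
Thus $F$ divides $\mathcal DF$, which contradicts Lemma VI.3.

**ii) Order one.** The element $u=y_0$ is transcendental over $K$, because $y_{j+1}=\delta y_j/g$. A place above $u=\infty$ embeds $K(y)$ in the field of Puiseux series in $1/u$ over $K$. Let $w=y_1$, and let $\varepsilon$ act as $\delta/g$ on the coefficients of these series.

The derivations $\delta/g$ and $w\partial_u+\varepsilon$ agree on $K(u)$, and hence on its algebraic extension $K(y)$. The equation $H(y)=0$ is now the hypothesis of Lemma VI.1, so $w$ has complex coefficients. By Lemma VI.2, $u$ and $w$ are algebraically dependent over $\mathbb C$. ∎

In particular, **the jet of a nonalgebraic wave has order zero or three over every differential field containing $\mathbb C$ and $g$.**

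### B. Closed forms

**Theorem III.2.** *A wave has a closed form if and only if it is algebraic. More precisely, let $u$ be a nonalgebraic wave, let $K_0\subset\dots\subset K_m$ be a closed-form tower, and let $\varphi\in K_0$ be nonconstant. Then $u\circ\varphi$, $u'\circ\varphi$, $u''\circ\varphi$ are algebraically independent over $K_m$.*

*Proof.* An algebraic wave is obtained from $\mathbb C(z)$ by one step (a).

Let $y$ be the jet of a nonalgebraic wave. Since $y_3\in\mathbb C(y_0,y_1,y_2)$, it suffices to show that $y$ has order three over each $K_j$. This holds for $K_0$, which has transcendence degree one over $\mathbb C$ and so cannot make both $y_0$ and $y_1$ algebraic. A step (a) lowers the order by at most two, and therefore leaves it equal to three.

Consider a step (b), $M=K(\gamma)$. Suppose that $y$ has order three over $K$ and is algebraic over $M$. Take a copy $\tilde M=K(\tilde\gamma)$ of $M$. The quotient of $M(y)\otimes_K\tilde M$ by a minimal prime is a differential domain in which $M(y)$ and $\tilde M$ are algebraically independent over $K$. In its fraction field, $y$ has order three over $\tilde M$.

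The points $\gamma$ and $\tilde\gamma$ have the same logarithmic derivative, so $\tilde\gamma^{-1}\gamma$ has constant coordinates $c_1,\dots,c_l$. Thus $y$ is algebraic over $\tilde M(c_1,\dots,c_l)\supset M$. Adjoining these constants one at a time gives a chain of differential fields along which the order falls from three to zero, by at most one at each step. It must take the value two, contrary to Proposition III.1. ∎

### C. Algebraic relations

**Theorem III.3.** *Let $u_1,\dots,u_n$ be nonalgebraic waves, each for its own equation (2). Let $K\supset\mathbb C$ be a differential field of meromorphic functions on a disc. Let $\varphi_i$ be nonconstant holomorphic functions with $\varphi_i'\in K$, such that $U_i=u_i\circ\varphi_i$ is defined. Assume that:*

1. *no $U_i$ is algebraic over $K$;*
2. *there is no pair $i\ne j$ with $U_j=aU_i+b$ and $\varphi_i=\psi\varphi_j+\psi_0$ for complex constants $a,b,\psi,\psi_0$.*

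*Then the $3n$ functions $u_i^{(k)}\circ\varphi_i$, $k=0,1,2$, are algebraically independent over $K$.*

Both hypotheses are clearly necessary. By Theorem III.2, the first holds automatically when $K$ is a closed-form field and the $\varphi_i$ lie in $K_0$.

*Proof.* Replace $K$ by its algebraic closure, whose constants are still $\mathbb C$. Each jet $y^i$ has order three over $K$. Suppose the conclusion fails, and pass to a minimal dependent subfamily. Then $n\ge2$, and we number the waves so that the degree $q_n$ is the largest.

The hypersurface $V_i=\{H_i=0\}$ is irreducible and has finitely many singular points, so it is normal. By minimality, $(y^1,\dots,y^{n-1})$ is a generic point of the normal variety
$$W=V_1\times\dots\times V_{n-1}.$$
The jet $y^n$ has order less than three over $K(W)$, so $L=K(W)(y^n)$ is a finite extension of $K(W)$.

Put $R=K[W]$, $\Delta=\delta/\varphi_n'$ and $u=y_0^n$. Then $\Delta R\subset R$ and
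$$\Delta^4u+p_n\Delta^2u=f_n(u). \tag{11}$$

**i) No prime of height one in $R$ is $\Delta$-stable.** The quotient by such a prime would give $n-1$ solutions generating an extension of $K$ of transcendence degree $3(n-1)-1$. Adjoining them successively, one would have order two. This contradicts Proposition III.1.

**ii) Along every prime divisor of $W$, $L$ is unramified and $u$ is regular.** Let $t$ be a uniformizer of the divisor. By i), $\Delta t$ is a unit. Put $\Delta_1=\Delta/\Delta t$. On the completed local ring, the Taylor map
$$h\mapsto\sum_{j\ge0}\frac{(-t)^j\Delta_1^jh}{j!}$$
gives a coefficient field $\Bbbk\supset\mathbb C$ killed by $\Delta$. With $\zeta=\int dt/\Delta t$, the completed ring is $\Bbbk[[\zeta]]$ and $\Delta=\partial_\zeta$.

Any place of $L$ above the divisor represents $u$ as a Puiseux series in $\zeta$, over $\bar\Bbbk$, that solves (11). Suppose $u$ has a pole. Then $w=\Delta u$ can be expanded in powers of $1/u$, and Lemma VI.1 with $\varepsilon=0$ shows that its coefficients are complex. Lemma VI.2 then makes $u_n$ an algebraic wave, a contradiction.

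So $u$ has no pole. If it had a least noninteger exponent $\mu$, the term $\zeta^{\mu-4}$ in (11) could not cancel. Hence $y^n$ has its coordinates in $\bar\Bbbk[[\zeta]]$, as claimed.

**iii) $u$ belongs to $R$.** The open subset of $W$ on which all $x_1^i\ne0$ is $\mathbb A^{2(n-1)}\times\mathbb G_m^{n-1}$, with the $x_1^i$ as torus coordinates. By ii) and purity of the branch locus, $L$ defines an étale cover of this set. In characteristic zero, every connected étale cover of it is obtained by extracting roots of monomials in the torus coordinates [19].

However, $x_1^i$ vanishes to first order along $\{x_1^i=0\}$, because the curve $\frac12x_2^2+G_i(x_0)=0$ is reduced. A nontrivial cover would ramify along one of these divisors, contrary to ii). Therefore $L=K(W)$, and normality gives $u\in R$.

**iv) $u$ is affine.** Give $x_j^i$ the weight $\omega_i+j$. The associated graded ring of $R$ is a domain, because each $H_{i*}$ is irreducible and $K$ is algebraically closed. Let $d>0$ be the weight of $u$. The right side of (11) has weight $q_nd$, and the left side has weight at most $d+4$. Thus $d\le\omega_n$. Since $\omega_n\le\omega_i$ for every $i$,
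$$u=b+\sum_i a_ix_0^i,\qquad a_i,b\in K,$$
where $a_i=0$ unless $q_i=q_n=:q$.

**v) The coefficients are constant.** Put $\psi_i=\varphi_i'/\varphi_n'$. The left side of (11) equals $\sum_i a_i\psi_i^4f_i(x_0^i)$ plus a polynomial of degree at most one. Monomials divisible by none of the products $x_1^ix_3^i$ form a basis of $R$, so we may compare coefficients in (11).

The left side has no mixed terms of degree $q$. Hence exactly one $a_i=a$ is nonzero. Write $\psi=\psi_i$. The coefficient of $(x_0^i)^q$ shows that $a^{q-1}/\psi^4$ is constant. The coefficient of $x_3^i$ gives $4\psi^3\Delta a+6a\psi^2\Delta\psi=0$. Therefore
$$(q-1)\frac{\Delta a}{a}-4\frac{\Delta\psi}{\psi}=0,\qquad 2\frac{\Delta a}{a}+3\frac{\Delta\psi}{\psi}=0,$$
and so $a,\psi\in\mathbb C$. The coefficient of $(x_0^i)^{q-1}$ then gives $b\in\mathbb C$. Thus $U_n=aU_i+b$ and $\varphi_i'=\psi\varphi_n'$, contrary to hypothesis 2. ∎

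## IV. Kawahara equation ($q=2$)

Now $\Phi=\kappa u^2/2$ and $s=5/2$, so case i) of Theorem II.1 does not occur.

- In case ii), $B=b^2(u-r)^3(u-r_1)^2$, possibly with $r_1=r$. Put $u=r+Y^2$.
- In (5), again put $u=r+Y^2$.
- In (6), put $T=\sinh(\theta/2)$ and $Y=\sqrt{2e}\,T$. Then $u=r+e+Y^2$ and $v=4\lambda e^2T^2(1+T^2)+b(8T^3+\frac{32}{5}T^5)$.

In every case $u$ is a constant plus $Y^2$, and $Y'^2=v/(4Y^2)$ is a cubic in $Y$. **Up to a Galilean shift, the ansatz of [5] therefore contains every closed-form wave of KE.**

It follows that $u$ is a quadratic polynomial in a possibly degenerate function $\wp(\xi-\xi_0;g_2,g_3)$. Put $k=-\alpha/(78\beta)$. Substitute in (2), using
$$(\wp^2)''=20\wp^3-3g_2\wp-2g_3,$$
$$(\wp^2)''''=840\wp^4-168g_2\wp^2-120g_3\wp+\tfrac32g_2^2,$$
and $\wp''=6\wp^2-g_2/2$. Comparing powers of $\wp$ gives
$$u=\frac c\kappa+\frac{1680\beta}{\kappa}\left[\wp^2+k\wp-\frac{g_2}{10}-\frac{31k^2}{140}\right], \tag{12}$$
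$$g_3=\frac{k(31k^2-7g_2)}{10},\qquad c^2+2\kappa\mathcal A=\beta^2\left[23184\,(g_2-3k^2)^2+6^8k^4\right]. \tag{13}$$
These are the meromorphic waves of [8]. What is new is that no other wave, single-valued or not, has a closed form. In the rest of this section the coefficients are real.

### A. Transmission line equation

For $\alpha=0$ we have $k=g_3=0$. If $g_2\ne0$, then (12) is a Galilean shift of the lemniscatic $\mathrm{cn}^4$ wave of [2], with complex parameters allowed. If $g_2=0$, it is
$$u=\frac c\kappa+\frac{1680\beta}{\kappa(\xi-\xi_0)^4},$$
which is real on the real axis only when its pole lies there. An elliptic function restricted to a line is recurrent and cannot decay. Hence no real solitary wave of TL has a closed form.

### B. KE with zero boundary conditions

Let $\alpha\ne0$, and let $u$ be a real, bounded, closed-form wave that tends to zero as $|\xi|\to\infty$. By recurrence, $\wp$ must degenerate:
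$$g_2=12\hat e^2,\qquad g_3=-8\hat e^3,\qquad \wp=\hat e+3\hat e\,\mathrm{csch}^2\big[\sqrt{3\hat e}\,(\xi-\xi_0)\big].$$
The first relation in (13) factors as
$$(2\hat e+k)(40\hat e^2-62k\hat e+31k^2)=0 .$$

For $\hat e=k(31\pm3i\sqrt{31})/40$, the number $g_2-3k^2$ is neither real nor purely imaginary, so the second relation in (13) fails. Thus $\hat e=-k/2$, and
$$u=\frac{c-1296\beta k^2}{\kappa}+\frac{3780\beta k^2}{\kappa}\,\mathrm{csch}^4\big[\sqrt{3\hat e}\,(\xi-\xi_0)\big].$$
Decay requires $\alpha/\beta>0$ and $c=1296\beta k^2$. Reality and boundedness fix the imaginary part of $\xi_0$. Up to translation,
$$u=\frac{105\alpha^2}{169\kappa\beta}\,\mathrm{sech}^4\left[\frac12\sqrt{\frac{\alpha}{13\beta}}\left(x-\frac{36\alpha^2}{169\beta}t\right)\right]. \tag{14}$$

**Corollary IV.1.** *The pulse (14) is the only real solitary wave of KE with a closed form. If $u$ is any other one and $\xi_1,\dots,\xi_n$ are distinct real numbers, then the $3n$ functions $u^{(j)}(z+\xi_i)$, $j=0,1,2$, are algebraically independent over every closed-form field.*

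*Proof.* The first statement was just shown. For the second, apply Theorems III.2 and III.3. A relation $u(z+\xi_j)=au(z+\xi_i)+b$ would force $b=0$ by decay and $|a|=1$ by boundedness. Then $|u|$ would be periodic, which is impossible. ∎

For $\alpha,\beta>0$, solitary waves exist at every speed $0<c\le\alpha^2/(4\beta)$ [20]. Exactly one of these speeds admits a closed form.

## V. Conclusion

For every polynomial flux and all coefficients with $\beta\neq0$, the traveling waves of (1) fall into two classes. The algebraic waves are listed in Theorem II.1 and are found by inverting one quadrature. For KE they are exactly (12)–(13).

All other waves have no closed form, and any algebraic dependence among them comes from an affine equivalence between two of them. In particular, the nonalgebraic solitary waves of KE obey no algebraic addition formula.

The results concern $u$ as a function of $\xi$. Implicit or parametric representations, and equations of seventh or higher order, are not treated here.

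## VI. Appendix

**Lemma VI.1.** *Let $\Bbbk\supset\mathbb C$ be a field with a derivation $\varepsilon$ vanishing on $\mathbb C$. Let $\varepsilon$ act on the coefficients of Puiseux series in $1/u$ over $\Bbbk$. Suppose such a series $w$ satisfies*
$$w\Delta^2w-\tfrac12(\Delta w)^2+\tfrac12pw^2=G(u),\qquad \Delta=w\partial_u+\varepsilon. \tag{15}$$
*Then $w=bu^{s/2}+\cdots$, where $b^4$ is a nonzero complex number determined by $G$. The series is determined by $b$, and all its coefficients are complex.*

*Proof.* Clearly $w\ne0$. Let $bu^\sigma$ be its leading term. If $\sigma\le1$, then $\Delta$ does not raise degrees, and the left side of (15) has degree at most $2<q+1$. Hence $\sigma>1$.

The terms involving $\varepsilon$ or $p$ are then of lower degree than $w^3w_{uu}+\frac12w^2w_u^2$, whose leading term is $\frac12\sigma(3\sigma-2)b^4u^{4\sigma-2}$. This gives $\sigma=s/2\geq5/4$ and determines $b^4$. In particular $b\in\mathbb C$.

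Changing $w$ by $au^\mu+\cdots$, with $\mu<\sigma$, changes the left side of (15) by
$$b^3a\,\chi(\mu)\,u^{3\sigma+\mu-2}+\cdots,\qquad \chi(\mu)=\mu^2+(\sigma-1)\mu+\sigma(4\sigma-3).$$
The discriminant $1+10\sigma-15\sigma^2$ is negative, so $\chi(\mu)\ne0$ for every rational $\mu$. This proves uniqueness.

Finally, suppose $au^\mu$ is the first term of $w$ with $a\notin\mathbb C$. The sum of the earlier terms has complex coefficients. Comparing it with $w$ in (15) gives $b^3a\chi(\mu)\in\mathbb C$, a contradiction. ∎

**Lemma VI.2.** *Let $\mathbb C\subset K\subset L$, with $L/K$ of transcendence degree $N$. Let $\nu$ be a valuation of $L$, trivial on $K$, whose residue field has transcendence degree $N-1$ over $K$. Suppose that $u\in L$ has a pole at $\nu$, and that $w\in L$ expands there in powers of $1/u$ with complex coefficients. Then $u,w$ are algebraically dependent over $\mathbb C$.*

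*Proof.* The residue field of $\mathbb C(u,w)$ is $\mathbb C$. Choose a transcendence basis $\mathcal T$ of $K/\mathbb C$, and elements $t_1,\dots,t_{N-1}\in L$ whose residues are algebraically independent over $K$.

The set $\mathcal T\cup\{t_i\}$ is algebraically independent over $\mathbb C(u,w)$. Indeed, dividing a relation by a coefficient of least valuation and taking residues would give a nontrivial relation over $\mathbb C$. If $u,w$ were independent over $\mathbb C$, the $N+1$ elements $u,w,t_1,\dots,t_{N-1}$ would be independent over $\mathbb C(\mathcal T)$, and hence over $K$. This is impossible. ∎

**Lemma VI.3.** *Let $s\ge5/2$, and let $\mathcal D$ be given by (10) over an algebraically closed field containing $\mathbb C$. No nonconstant polynomial $F(\eta,\rho)$ with $\rho\nmid F$ divides $\mathcal DF$.*

*Proof.* Suppose there is such an $F$. Give $\eta$ and $\rho$ the weights one and two. Since $\mathcal D$ raises weights by at most one,
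$$\mathcal DF=(k_0+k_1\eta)F .$$

Restrict to the invariant line $\rho=0$. There $F$ can vanish only at the equilibria, so $F(\eta,0)$ is a nonzero multiple of $\eta^m(2-3\eta)^n$, and
$$k_0=m,\qquad k_1=-\tfrac32(m+n).$$

The leading form of $F$ is a product of factors $\eta$ and $\rho+a\eta^2$. Each factor must divide its own derivative under $(\rho-\frac32\eta^2)\partial_\eta-4\eta\rho\,\partial_\rho$. This excludes $\eta$. It leaves only $a=0$ and $a=\frac12$, with quotients $-4\eta$ and $-3\eta$. So the leading form is a multiple of $\rho^i(\rho+\frac12\eta^2)^j$, and $k_1=-4i-3j$.

Since $m+n$ cannot exceed the weight of $F$,
$$\tfrac13(8i+6j)=m+n\le2i+2j .$$
Thus $i=0$, $j\ge1$ and $m\le2j$. Moreover, $F$ has degree $j$ in $\rho$, with constant leading coefficient.

Now consider the equilibrium $(\eta,\rho)=\big(s/2,\ s(3s-4)/8\big)$. Its linearization has trace $1-\frac32s$ and discriminant $1+5s-\frac{15}4s^2<0$, so its eigenvalues $\mu,\bar\mu$ are not real. Let $\ell\ge0$ be the multiplicity of $F$ at this point. Restriction to the line $\eta=s/2$ shows that $\ell\le j$.

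The lowest Taylor form of $F$ is an eigenvector of the linearized derivation, with eigenvalue $k_0+k_1s/2=m-\frac32sj$. This number must equal $n_1\mu+n_2\bar\mu$ with $n_1+n_2=\ell$. It is real, so $n_1=n_2=\ell/2$. Therefore
$$m=\tfrac32sj-\tfrac{\ell}{2}\left(\tfrac32s-1\right)\ge\left(\tfrac34s+\tfrac12\right)j\ge\tfrac{19}{8}j>2j,$$
a contradiction. ∎
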